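\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\wick}[1]{{:}\,#1\,{:}}

\begin{document}

\title{\bfseries\normalsize THE CLASS OF LIMITS IN THE REDUCTION THEOREM FOR\\ GAMMA-CORRELATED RANDOM FIELDS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the limit laws of integral functionals of long-range dependent Gamma-correlated random fields on $\R^d$. Every limit comes from a centered, self-similar, homogeneous and isotropic random field whose variance is dominated by a Riesz energy. When twice the shape parameter is an integer, there is no other restriction. In every dimension, for every memory exponent, and simultaneously for all Laguerre ranks in the non-central range, each such field is the limit for a mixing random field that has exactly the bivariate distributions of a chi-squared field. In particular, the limit can be Gaussian, degenerate or not infinitely divisible, and it can fail to exist.
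\end{abstract}

\section{Introduction}

Gamma-correlated random fields are specified through their bivariate densities, which have a diagonal expansion in Laguerre polynomials. Such expansions go back to Lancaster (1958) and Sarmanov (1963). They were used under long-range dependence by Berman (1984), Gajek and Mielniczuk (1999) and Mielniczuk (2000), because they yield a reduction principle like that of Taqqu (1975): a functional behaves as the first non-zero term of its Laguerre expansion. Leonenko, Ruiz-Medina and Taqqu (2017), cited below as LRT, proved this principle for fields on $\R^d$. Their theorem is conditional on the existence of a limit. They identified the limit for chi-squared fields and Laguerre ranks one and two, and proved its infinite divisibility at rank one. Chi-squared fields are functions of Gaussian fields, so they can be treated in every rank by the methods of Dobrushin and Major (1979), Taqqu (1979) and Arcones (1994). Later developments, such as the rates of Anh et al.\ (2019) and the Hilbert space theorem of D\"uker, Ruiz-Medina and Zoubouloglou (2026), also concern Gaussian subordination. For a general Gamma-correlated field it has not been known, to our knowledge, whether the limit exists, whether the bivariate densities determine it, and which laws it can have.

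The present paper answers the first two questions in the negative and gives a classification for the third. Any limit must be centered, self-similar and invariant under isometries, and must satisfy a variance bound. Our main result, Theorem \ref{main}, is that these conditions are also sufficient. It covers all dimensions, all exponents and all ranks of the reduction theorem, and the fields we construct are mixing. The necessary conditions hold for every shape parameter $\beta>0$. Sufficiency is proved for $2\beta\in\mathbb N$, the shapes of chi-squared fields, and we leave it open for the other shapes.

The closest earlier results concern pairwise independent sequences, for which the central limit theorem can fail. Janson (1988) obtained degenerate limits and Gaussian scale mixtures, and Avanzi et al.\ (2020) obtained skewed limits. Bradley and Pruss (2009) gave stationary $N$-tuplewise independent counterexamples, and Weakley (2012) gave mixing ones. These papers exhibit particular examples. Here a continuum of dependent bivariate laws has to be preserved exactly, and every conceivable limit has to be reached. We borrow several tools. The necessity of self-similarity is the argument of Lamperti (1962). Finite-range decompositions of Gaussian fields are standard (see Brydges, Guadagni and Mitter, 2004). The positivity argument in Lemma \ref{replace} is the induction of Shearer (1985) and Dobrushin (1996) (see Scott and Sokal, 2005), and related low-density constructions realize prescribed correlation functions of point processes (Kuna, Lebowitz and Speer, 2007).

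Section \ref{s2} recalls the fields under study. In Section \ref{s3} we derive the necessary conditions and state the main theorem. Section \ref{s4} writes the underlying Gaussian field as white noise plus a large-scale signal. In Section \ref{s5} we change the law of the signal inside one cube while keeping all bivariate distributions. Section \ref{s6} does this in a random family of cubes and proves the main theorem. Examples and infinite divisibility are discussed in Section \ref{s7}.

\section{Gamma-correlated random fields}\label{s2}

For $\beta>0$ let $p_\beta(u)=u^{\beta-1}e^{-u}/\Gamma(\beta)$, $u>0$. The normalized Laguerre polynomials
\[
e_k=\left[\frac{k!\,\Gamma(\beta)}{\Gamma(\beta+k)}\right]^{1/2}L_k^{(\beta-1)},\qquad k\ge0,
\]
form an orthonormal basis of $L^2(p_\beta)$. A \emph{Gamma-correlated random field} of shape $\beta$ is a measurable, mean-square continuous field $\{\xi(x),\,x\in\R^d\}$ with marginal density $p_\beta$ and bivariate densities
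\[
p_\beta(u)p_\beta(v)\sum_{k\ge0}\gamma^k(\|x-y\|)e_k(u)e_k(v),\qquad x\ne y,
\]
where $0\le\gamma<1$ on $(0,\infty)$. It is homogeneous and isotropic, which we understand in the strict sense: its law is invariant under all isometries of $\R^d$. In particular,
\begin{equation}\label{orth}
\E[e_k(\xi(x))e_l(\xi(y))]=\delta_{k,l}\,\gamma^k(\|x-y\|).
\end{equation}
If $F=\sum_{k\ge0}C_ke_k\in L^2(p_\beta)$, the \emph{Laguerre rank} of $F$ is the least $k\ge1$ with $C_k\ne0$. Long-range dependence is imposed as in LRT.

\medskip\noindent\textbf{Condition A1.} $\gamma(t)=\mathcal L(t)t^{-\delta}$, where $0<\delta<d$ and $\mathcal L$ is slowly varying at infinity.

\subsection{The chi-squared random fields}

Let $Y$ be an $\R^r$-valued field whose coordinates are independent centered Gaussian fields with covariance $B(\|x-y\|)$, and put $\chi(x)=\frac12\|Y(x)\|^2$. If $(U_i,U_i')$, $i\le r$, are independent pairs of standard Gaussian variables with correlation $c$, the Hille--Hardy formula gives, for $\beta=r/2$,
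\begin{equation}\label{HH}
\E\big[e_k(\tfrac12\|U\|^2)\,e_l(\tfrac12\|U'\|^2)\big]=\delta_{k,l}\,c^{2k}.
\end{equation}
Under the next condition, $\chi$ is Gamma-correlated and satisfies Condition A1, with $\beta=r/2$, $\gamma=B^2$ and $\delta=2\alpha$.

\medskip\noindent\textbf{Condition A2.} $B$ is continuous, $B(0)=1$, and $B$ is eventually positive and regularly varying at infinity with index $-\alpha$, where $0<\alpha<d/2$.

\medskip
Write $\widehat f(\lambda)=\int e^{-i\langle\lambda,x\rangle}f(x)\,dx$, and let $\nu\|\lambda\|^{\alpha-d}$ be the Fourier transform of $\|x\|^{-\alpha}$.

\medskip\noindent\textbf{Condition S.} The coordinates of $Y$ have a radial spectral density $(2\pi)^{-d}\widehat B$. For some $c,p>0$, $\widehat B(\lambda)\ge c(1+\|\lambda\|)^{-p}$ for all $\lambda\neq0$. Moreover, $\widehat B(\lambda)\sim\nu\|\lambda\|^{-d}B(1/\|\lambda\|)$ as $\lambda\to0$.

\medskip
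For every $d$ and every $\alpha\in(0,d/2)$, the Cauchy covariance $B(t)=(1+t)^{-\alpha}$ satisfies both conditions. Indeed, $B(t)=\Gamma(\alpha)^{-1}\int_0^\infty e^{-st}s^{\alpha-1}e^{-s}ds$, so that
\[
\widehat B(\lambda)=\frac{c_d}{\Gamma(\alpha)}\int_0^\infty\frac{s^\alpha e^{-s}\,ds}{(s^2+\|\lambda\|^2)^{(d+1)/2}} .
\]
The lower bound holds with $p=d+1$. Without the factor $e^{-s}$ this is the transform of $\|x\|^{-\alpha}$, so the substitution $s\mapsto\|\lambda\|s$ gives the asymptotics at zero.

\section{Reduction principle and the class of limits}\label{s3}

We treat all ranks in $\mathcal K=\{k\ge1:k\delta<d\}$ together. A \emph{test function} is a vector $\phi=(\phi_k)_{k\in\mathcal K}$ of bounded Borel functions with compact support. Define
\begin{align*}
S_T^\xi(\phi)&=\sum_{k\in\mathcal K}\gamma^{-k/2}(T)\int\phi_k(x)\,e_k(\xi(Tx))\,dx,\\
\mathcal E(\phi)&=\sum_{k\in\mathcal K}\iint\frac{\phi_k(x)\phi_k(y)}{\|x-y\|^{k\delta}}\,dx\,dy,
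\qquad (D_t\phi)_k(x)=t^{-d+k\delta/2}\phi_k(x/t).
\end{align*}
The form $\mathcal E$ is positive definite, since Riesz kernels have positive Fourier transforms. A change of variables gives
\begin{equation}\label{scale}
S^\xi_{tR}(\phi)=S_R^\xi(D_t\widetilde\phi),\qquad \widetilde\phi_k=\big[\mathcal L(R)/\mathcal L(tR)\big]^{k/2}\phi_k .
\end{equation}

\begin{lemma}\label{rv}
Let $f$ be bounded, measurable and regularly varying with index $-a<0$. If $p\ge1$ and $pa<d$, then $f(T\|x\|)/f(T)\to\|x\|^{-a}$ in $L^p_{\rm loc}(\R^d)$ as $T\to\infty$.
\end{lemma}

\begin{proof}
On $\{T\|x\|\ge t_0\}$ use dominated convergence and Potter's bound $f(T\|x\|)/f(T)\le C\max(\|x\|^{-a-\epsilon},\|x\|^{-a+\epsilon})$ (Bingham, Goldie and Teugels, 1987, Theorem 1.5.6). The complement contributes $O(T^{-d}f^{-p}(T))=o(1)$ to the integral of the $p$th power.
\end{proof}

By (\ref{orth}), Lemma \ref{rv} and Young's inequality, for $\phi$ supported in $\{\|x\|\le a\}$,
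\begin{equation}\label{var}
\E S^\xi_T(\phi)=0,\qquad \E S^\xi_T(\phi)^2\to\mathcal E(\phi),\qquad \E S^\xi_T(\phi)^2\le C_a\|\phi\|_2^2\quad(T\ge T_0).
\end{equation}
Let $\mathcal D$ be a bounded Borel set of positive measure and let $F$ have rank $k\in\mathcal K$. The functional studied by LRT is
\[
S_T^F=\frac{1}{a_{d,k}(\mathcal D)\,T^{d}\gamma^{k/2}(T)}\int_{T\mathcal D}\big[F(\xi(x))-C_0\big]dx,\qquad
a_{d,k}^2(\mathcal D)=\int_{\mathcal D}\int_{\mathcal D}\frac{dx\,dy}{\|x-y\|^{k\delta}} .
\]
Let $\phi^{\mathcal D,k}$ have $k$th component $1_{\mathcal D}/a_{d,k}(\mathcal D)$ and all other components zero. In this notation their reduction principle reads
\begin{equation}\label{red}
\E\big|S_T^F-C_kS_T^\xi(\phi^{\mathcal D,k})\big|^2\le C\int_{\mathcal D}\int_{\mathcal D}\frac{\gamma^{k}(T\|x-y\|)}{\gamma^k(T)}\,\gamma(T\|x-y\|)\,dx\,dy\longrightarrow0 .
\end{equation}
The inequality follows from (\ref{orth}). The integral tends to zero because its first factor converges in $L^1$ and its second factor tends to zero boundedly.

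\begin{definition}
A family of random variables $X(\phi)$, indexed by test functions and almost surely linear in $\phi$, is an \emph{admissible field} if
\[
\E X(\phi)=0,\qquad \E X(\phi)^2\le\mathcal E(\phi),\qquad X(\phi\circ\iota)\overset{d}{=}X(D_t\phi)\overset{d}{=}X(\phi)
\]
for every $\phi$, every isometry $\iota$ of $\R^d$ and every $t>0$.
\end{definition}

We write $S_T^\xi\Rightarrow X$ for convergence of finite-dimensional distributions. By linearity, it is equivalent to convergence in distribution for each $\phi$.

\begin{theorem}\label{nec}
Let $\xi$ be Gamma-correlated, of any shape $\beta>0$, and assume Condition A1. If $S_T^\xi\Rightarrow X$, then $X$ is admissible. If only the single functional $S_T^F$ converges in distribution, its limit is the law of $C_kX(\phi^{\mathcal D,k})$ for some admissible field $X$.
\end{theorem}

\begin{proof}
Let $\tau_n$ be independent of $\xi$, with $\log\tau_n$ uniform on $[n,2n]$. Choose a countable family of test functions that is $L^2$-dense among those supported in any given ball. By (\ref{var}) and a diagonal argument, $S^\xi_{\tau_n}$ converges jointly on this family along a subsequence. The last bound in (\ref{var}) extends the convergence to all test functions. The limit $X$ is linear and invariant under isometries. It is centered by uniform integrability, and $\E X(\phi)^2\le\mathcal E(\phi)$ by Fatou's lemma.

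For fixed $t$, the total variation distance between the laws of $t\tau_n$ and $\tau_n$ tends to zero. By (\ref{scale}) and (\ref{var}), $S^\xi_{t\tau_n}(\phi)-S^\xi_{\tau_n}(D_t\phi)\to0$ in mean square. Hence $X(D_t\phi)\overset d=X(\phi)$, and $X$ is admissible. Any limit in distribution as $T\to\infty$ is also the limit along $\tau_n$. Together with (\ref{red}), this gives both assertions.
\end{proof}

For comparison we record the limit for $\chi$ itself. The result is essentially classical (Dobrushin and Major, 1979; Arcones, 1994). We include a short proof because it needs none of the conditions that LRT impose on the slowly varying function and on the domain. Colons denote Wick ordering (see Janson, 1997).

\begin{proposition}\label{chi}
Under Condition A2, $S_T^\chi\Rightarrow X^\chi$, where
\[
X^\chi(\phi)=\sum_{k\in\mathcal K}c_{r,k}\int\phi_k(x)\,\wick{\|Y_\infty(x)\|^{2k}}\,dx,\qquad c_{r,k}=\Big(-\frac12\Big)^{k}\left[\frac{\Gamma(r/2)}{k!\,\Gamma(r/2+k)}\right]^{1/2},
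\]
and $Y_\infty$ has $r$ independent generalized Gaussian coordinates with covariance $\|x-y\|^{-\alpha}$.
\end{proposition}

\begin{proof}
By Laguerre's equation, $e_k(\|y\|^2/2)$ is an eigenfunction of the Ornstein--Uhlenbeck operator. It is therefore the Wick ordering of its leading term $c_{r,k}\|y\|^{2k}$. Thus $S_T^\chi(\phi)$ is given by the formula for $X^\chi(\phi)$ with $Y_T(x)=Y(Tx)/B^{1/2}(T)$ in place of $Y_\infty$.

Replace $Y_T$ by its averages over the cubes of a grid of mesh $\epsilon$. By (\ref{HH}), the mean-square error is
$\sum_k\iint\phi_k(x)\phi_k(y)(K_0^{2k}-2K_1^{2k}+K_2^{2k})\,dx\,dy$,
where $K_i$ is $B(T\|x-y\|)/B(T)$ averaged in $i$ of its two variables. By Lemma \ref{rv}, each $K_i$ tends to $\|x-y\|^{-\alpha}$ in $L^{2k}_{\rm loc}$ as $T\to\infty$ and then $\epsilon\to0$. So the error vanishes in this double limit. The same computation shows that the averaged functionals of $Y_\infty$ converge in mean square, which defines $X^\chi$. For fixed $\epsilon$, the averaged functional is a Wick polynomial in finitely many Gaussian variables whose covariances converge to those for $Y_\infty$.
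\end{proof}

Our main result is that the bivariate distributions do nothing to single out $X^\chi$. Mixing is meant in the ergodic-theoretic sense, for the action of translations.

\begin{theorem}\label{main}
Let $d,r\ge1$, let $B$ satisfy Conditions A2 and S, and let $\delta=2\alpha$.
\begin{itemize}
\item[(i)] For every admissible field $X$ there is a mixing Gamma-correlated field $\xi$, with the same bivariate distributions as $\chi$, such that $S_T^\xi\Rightarrow X$ as $T\to\infty$.
\item[(ii)] For any two admissible fields there is a mixing Gamma-correlated field $\xi$, with the same bivariate distributions as $\chi$, such that each of the two is the limit of $S_T^\xi$ along a sequence $T\to\infty$.
\end{itemize}
\end{theorem}

Theorems \ref{nec} and \ref{main}, relation (\ref{red}) and the Cauchy covariance give the classification.

\begin{corollary}\label{class}
Let $2\beta\in\mathbb N$, $k\ge1$ and $0<\delta<d/k$, and let $F$ have Laguerre rank $k$. A law is the limit of $S_T^F$ for some Gamma-correlated field of shape $\beta$ satisfying Condition A1 with exponent $\delta$ if and only if it is the law of $C_kX(\phi^{\mathcal D,k})$ for an admissible field $X$.
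\end{corollary}

In Sections \ref{s4}--\ref{s6} the assumptions of Theorem \ref{main} are in force.

\section{White noise representation of the Gaussian field}\label{s4}

Fix a smooth radial probability density $g$ supported in $\{\|x\|\le1/4\}$. Let $h=c_1\,g*g$, where $c_1$ is chosen so that
\begin{equation}\label{riesz}
\int_0^\infty h(x/s)s^{-\alpha-1}ds=\|x\|^{-\alpha}.
\end{equation}

\begin{lemma}\label{dec}
There are $\kappa>0$ and a bounded function $w\ge0$ on $[1,\infty)$, with $w(s)\sim B(s)$ as $s\to\infty$, such that $\rho(x)=\int_1^\infty h(x/s)w(s)\,ds/s$ satisfies $\widehat g^{\,2}(\kappa+\widehat\rho\,)\le\widehat B$.
\end{lemma}

\begin{proof}
Take $t_0\ge1$ with $B>0$ on $[t_0,\infty)$, and for $t\ge t_0$ put
\[
f_t(\lambda)=c_1\int_t^\infty\widehat g^{\,2}(s\lambda)s^{d-1}B(s)\,ds .
\]
Substitute $s\mapsto s/\|\lambda\|$. Potter's bound, (\ref{riesz}) and Condition S give $f_{t_0}\sim\widehat B$ as $\lambda\to0$. Also $f_t(\lambda)\le C_n\|\lambda\|^{-n}t^{d-n}$ for every $n>d$. So $f_t/\widehat B\to0$ as $t\to\infty$, uniformly outside any neighbourhood of zero. We can therefore choose $a_n\downarrow0$ and $t_n\ge t_0$, $n\ge1$, such that
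\[
f_{t_0}\le(1+2^{-n-2})\widehat B\ \text{ and }\ \widehat B\ge2^{n+1}\ \text{ for }\|\lambda\|<a_n,\qquad f_{t_n}\le\widehat B/4\ \text{ for }\|\lambda\|\ge a_n .
\]
Set $w(s)=B(s)\sum_{n\ge1}2^{-n}1_{\{s\ge t_n\}}$, so that $\widehat\rho=\sum_n2^{-n}f_{t_n}$. For $a_{n+1}\le\|\lambda\|<a_n$,
\[
\widehat\rho\le\big[(1-2^{-n})(1+2^{-n-2})+2^{-n-2}\big]\widehat B\le(1-2^{-n-1})\widehat B\le\widehat B-1 .
\]
For $\|\lambda\|\ge a_1$ we have $\widehat\rho\le\widehat B/4$. Since $|\widehat g|\le1$, it suffices to take $\kappa\le1$ with $\kappa\widehat g^{\,2}\le\widehat B/2$, which Condition S allows.
\end{proof}

Let $W_0,W_1,\dots$ be white noises on $\R^d$ and let $M$ be a white noise on $[1,\infty)\times\R^d$, all independent and $\R^r$-valued. For a Borel set $A\subset[1,\infty)\times\R^d$, let $\mathcal F_A$ be generated by the restriction of $M$ to $A$, and put
\[
V_A(x)=\int_A\big[c_1w(s)s^{-d-1}\big]^{1/2}g\Big(\frac{x-y}{s}\Big)M(ds,dy).
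\]
When $A$ is the whole space we write $V$; its coordinates have covariance $\rho$. Let $v_m=c\,2^{-m\alpha/2}$, with $c$ chosen so that $\sum_{m\ge1}v_m=\kappa$. By Lemma \ref{dec} we may assume that
\begin{equation}\label{rep}
Y=g_0*W_0+g*\Big(\sum_{m\ge1}v_m^{1/2}W_m+V\Big),
\end{equation}
where $g_0\in L^2$ is radial and $\widehat g_0^{\,2}=\widehat B-\widehat g^{\,2}(\kappa+\widehat\rho\,)$.

For a random variable $Z$ write $\mathcal R_A(Z)=\E|Z-\E[Z|\mathcal F_A]|^2$. This decreases when $A$ grows, and $\mathcal R_A^{1/2}$ is a seminorm bounded by the $L^2$ norm. The next lemma says that $S_T^\chi$ depends essentially on the noise $M$ in
\[
\Pi(T,b)=[T/b,\,bT]\times\{\|y\|\le bT\}.
\]

\begin{lemma}\label{loc}
For every test function $\phi$, $\ \lim_{b\to\infty}\limsup_{T\to\infty}\mathcal R_{\Pi(T,b)}(S_T^\chi(\phi))=0$.
\end{lemma}

\begin{proof}
Write $\Pi=\Pi(T,b)$, and let $c_\Pi$ be the covariance of a coordinate of $g*V_\Pi$. Apply (\ref{HH}) to two copies of $Y$ that are conditionally independent given $\mathcal F_\Pi$. This gives
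\[
\E\big(\E[S^\chi_T(\phi)|\mathcal F_\Pi]\big)^2=\sum_{k\in\mathcal K}\iint\phi_k(x)\phi_k(y)\left[\frac{c_\Pi(Tx,Ty)}{B(T)}\right]^{2k}dx\,dy .
\]
Let $\phi$ be supported in $\{\|x\|\le a\}$ and let $b\ge2a+1$. Then the spatial restriction in $\Pi$ has no effect, and $c_\Pi(Tx,Ty)$ is the convolution of $g*g$ with $\int_{T/b}^{bT}h(\cdot/s)w(s)\,ds/s$, evaluated at $T(x-y)$. By the uniform convergence theorem for regularly varying functions,
\[
\frac{c_\Pi(Tx,Ty)}{B(T)}\longrightarrow\int_{1/b}^bh\Big(\frac{x-y}s\Big)s^{-\alpha-1}ds
\]
uniformly. As $b\to\infty$ the right side increases to $\|x-y\|^{-\alpha}$. So the second moment above tends to $\mathcal E(\phi)$ in the double limit, as does $\E S_T^\chi(\phi)^2$.
\end{proof}

\section{Replacement with fixed bivariate distributions}\label{s5}

Let $I\subset\mathbb Z^d$ be finite and give it the maximum distance. A \emph{cluster} is a subset of diameter at most one. Let $\omega=(\omega_i)_{i\in I}$ have coordinates in a Polish space, and let $N$ be a square-integrable vector in $\R^q$. We say that $(\omega',N')$ \emph{matches} $(\omega,N)$ if:
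\begin{itemize}
\item[(M1)] $\omega'_{C\cup C'}\overset d=\omega_{C\cup C'}$ for all clusters $C,C'$;
\item[(M2)] $\E N'=\E N$ and $\E N'N'^{\top}=\E NN^{\top}$;
\item[(M3)] $\E[f(\omega'_C)N']=\E[f(\omega_C)N]$ for every cluster $C$ and every bounded measurable $f$.
\end{itemize}
By (M1), property (M3) extends to square-integrable $f$. All three properties are linear in the joint law, so they are preserved by mixtures.

\begin{lemma}\label{replace}
Suppose that, given a random element $\Theta$, the $\omega_i$ are independent with densities $1+u_i(\Theta,\cdot)$ with respect to a fixed probability $\pi$, where $|u_i|\le\eta$. Let $N=N(\Theta)$ have mean $\mu$ and invertible covariance $\Sigma$. Let $N'$ be any vector with the same mean and covariance such that $\|\Sigma^{-1/2}(N'-\mu)\|\le\Lambda$. If
\[
\eta\,(1+\Lambda+3\sqrt{1+q}\,)\le\eta_0:=2^{-1-6^d-7^d},
\]
then on an extension of the probability space of $N'$ there is $\omega'$ such that $(\omega',N')$ matches $(\omega,N)$.
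\end{lemma}

\begin{proof}
We may assume that $\mu=0$ and that $\Sigma$ is the identity. Two sites are adjacent if their distance is one. A \emph{polymer} is a non-empty connected subset of $I$ of diameter at most three.

\emph{Step 1: new weights with the same first two moments.} Fix a configuration $z=(z_i)_{i\in I}$. For a polymer $P$ put
\[
U_P=\prod_{i\in P}u_i(\Theta,z_i),\qquad a_P=\E[U_PN],\qquad R_P(\Theta)=U_P-\E U_P-\langle a_P,N\rangle .
\]
Then $R_P$ is centered and orthogonal to $N$. Bessel's inequality gives $\|a_P\|\le\eta$, so $|R_P|\le3\eta(1+\|N\|^2)^{1/2}$. Let $\Theta'$ have density $(1+\|N\|^2)/(1+q)$ with respect to the law of $\Theta$, and let $\varepsilon$ be a fair sign. Take $N',\Theta',\varepsilon$ independent, and define
\[
U'_P=\E U_P+\langle a_P,N'\rangle+\varepsilon\left[\frac{1+q}{1+\|N(\Theta')\|^2}\right]^{1/2}R_P(\Theta').
\]
Then $|U'_P|\le\eta_0$. The weight $U_P'$ depends on $z$ only through $z_P$, and its $\pi$-integral in each $z_i$, $i\in P$, is zero. For all polymers $P,P'$,
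\begin{equation}\label{mom}
\E U'_P=\E U_P,\qquad \E[U'_PN']=\E[U_PN],\qquad \E[U'_PU'_{P'}]=\E[U_PU_{P'}].
\end{equation}
Indeed, both sides of the last identity equal $\E U_P\,\E U_{P'}+\langle a_P,a_{P'}\rangle+\E[R_P(\Theta)R_{P'}(\Theta)]$.

\emph{Step 2: a probability density with these weights.} Put $U'_P=0$ for non-empty connected sets that are not polymers. For $J\subset I$ let
\[
\Xi(J)=\sum_{S\subset J}\ \prod_{P\text{ component of }S}U'_P,
\]
where the empty set contributes $1$. We prove by induction on $|J|$ that $\Xi(J)\ge\frac12\Xi(J\setminus\{i\})>0$ for $i\in J$. Let $\overline P$ be the set of sites within distance one of $P$. Separating the component of $i$ gives
\[
\Xi(J)=\Xi(J\setminus\{i\})+\sum_{P:\ i\in P\subset J}U'_P\,\Xi(J\setminus\overline P).
\]
At most $2^{7^d}$ polymers contain $i$, and each has $|\overline P|\le6^d$. By the induction hypothesis, $0<\Xi(J\setminus\overline P)\le2^{6^d}\Xi(J\setminus\{i\})$. So the sum is at most $\frac12\Xi(J\setminus\{i\})$ in absolute value, which proves the claim.

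Integration in $z_i$ removes exactly the terms with $i\in S$. Hence $\Xi(I)$ is a probability density with respect to $\pi^{\otimes I}$, and its marginal on $J$ is $\Xi(J)$. Let $\omega'$ have this conditional density given $(N',\Theta',\varepsilon)$.

\emph{Step 3: matching.} A non-empty subset of $C\cup C'$ is either a polymer or has exactly two components, both of them polymers. So (\ref{mom}) gives
\[
\E\,\Xi(C\cup C')=\sum_{S\subset C\cup C'}\E\prod_{i\in S}u_i=\E\prod_{i\in C\cup C'}(1+u_i),
\]
which is (M1). Every non-empty subset of $C$ is a polymer, so also $\E[\Xi(C)N']=\E[N\prod_{i\in C}(1+u_i)]$. This is (M3), and (M2) holds by assumption.
\end{proof}

We apply the lemma to a part of (\ref{rep}). Fix integers $j,m\ge1$, put $R=2^m$, and let $Q$ be a cube of side $4^jR$ with a chosen orthonormal frame along its edges. Partition $Q$ into \emph{cells} of side $1$, indexed by $I\subset\mathbb Z^d$, and also into \emph{blocks} of side $R$. Let $Q^\circ$ consist of the points of $Q$ at distance at least $2^jR$ from its boundary. Take a Borel set
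\[
A\subset[R,2^jR)\times Q^\circ .
\]
Then $\widetilde V=v_m^{-1/2}V_A$ is smooth and supported in $Q$. Identify cell $i$ with $[0,1]^d$ and put
\[
\omega_i(x)=W_m([0,x])+\int_{[0,x]}\widetilde V(y)\,dy,\qquad x\in[0,1]^d .
\]
This is a Brownian sheet with drift. For smooth $f$, integration by parts defines $\int f\,d\omega_i$ pathwise, with
\begin{equation}\label{ibp}
\Big|\int f\,d\omega_i\Big|\le C\|f\|_{C^d}\|\omega_i\|_\infty .
\end{equation}
The part of $Y$ carried by $\omega$ is
\begin{equation}\label{YQ}
Y_Q(x)=v_m^{1/2}\sum_{i\in I}\int_{\text{cell }i}g(x-y)\,d\omega_i(y)=g*\big(v_m^{1/2}1_QW_m+V_A\big)(x).
\end{equation}
Because of the support of $g$, each value $Y_Q(x)$ is a function of $\omega_C$ for a single cluster $C$.

Let $\phi^1,\dots,\phi^q$, $q=|\mathcal K|4^{jd}$, be the test functions with exactly one non-zero component, equal to the indicator of $R^{-1}$ times a block. For $\psi=\sum_a\psi_a\phi^a$ and $z\in\R^q$ write $z(\psi)=\sum_a\psi_az_a$. Define
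\[
N_a=\E[S_R^\chi(\phi^a)|\mathcal F_A]+G_a,
\]
where $G$ is an independent centered Gaussian vector chosen so that $N$ has the same covariance as $(S_R^\chi(\phi^a))_a$. This is possible because conditional expectation decreases covariance. Then $Y-Y_Q$ is independent of $(\omega,N)$, and
\begin{equation}\label{err}
\E|S_R^\chi(\psi)-N(\psi)|^2=2\,\mathcal R_A(S_R^\chi(\psi)).
\end{equation}

\begin{proposition}\label{cube}
Let $X$ be admissible and let $j\ge1$. There is $m_j$ such that, for all $m\ge m_j$ and all $Q$ and $A$ as above, there is a triple $(\omega',N',X')$ for which $(\omega',N')$ matches $(\omega,N)$,
\[
X'\overset d=(X(\phi^a))_{a\le q},\qquad\text{and}\qquad \Prob\big(\|N'-X'\|_1>1/j\big)\le1/j .
\]
\end{proposition}

\begin{proof}
By invariance we may take $R^{-1}Q=[0,4^j)^d$, so that the $\phi^a$ do not depend on $m$. All estimates below are for fixed $j$ and $m\to\infty$, and are uniform in $A$.

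\emph{Step 1: a bounded target.} Let $\Sigma$ be the Gram matrix of the $\phi^a$ for $\mathcal E$; it is positive definite. A vector $X'$ with the required law is centered and has covariance at most $\Sigma$. Truncate it, recenter it, and multiply by a constant slightly below one. This gives a bounded centered vector $Z_0$, as close to $X'$ in $L^2$ as we wish, with covariance $\Sigma_0\le\Sigma$. Put
\[
Z=Z_0+\theta^{-1/2}\zeta\,(\Sigma-\Sigma_0)^{1/2}\varepsilon ,
\]
where $\zeta$ is Bernoulli with small parameter $\theta$ and $\varepsilon$ is a vector of fair signs, all independent of each other and of $X'$. Then $Z$ is bounded and centered, with covariance exactly $\Sigma$. We can arrange that $\Prob(\|Z-X'\|_1>1/(2j))\le1/(2j)$. This vector does not depend on $m$.

\emph{Step 2: a likely event on which the drift is weak.} The variance of any fixed partial derivative of $\widetilde V$ is at most
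\[
Cv_m^{-1}\int_R^\infty w(s)\frac{ds}s\le CR^{\alpha/2}R^{-7\alpha/8}=CR^{-3\alpha/8}.
\]
By Gaussian moment bounds and the Sobolev embedding, on each cell $\E\|\widetilde V\|_{C^d}^n\le C_nR^{-3n\alpha/16}$ and $\E\|\omega_i\|_\infty^n\le C_n$ for every $n$. Let
\[
\mathcal G=\big\{\|\widetilde V\|_{C^d}\le R^{-\alpha/8}\text{ and }\|\omega_i\|_\infty\le R^{\alpha/16}\text{ on every cell}\big\}.
\]
Then $\Prob(\mathcal G^c)\le C_n(4^jR)^dR^{-n\alpha/16}\to0$, on taking $n$ large.

Let $\Theta=(M|_A,G)$, so that $N$ and $\widetilde V$ are functions of $\Theta$. Given $\Theta$, the $\omega_i$ are independent. By the Cameron--Martin formula their densities with respect to the law of the Brownian sheet are
\[
\exp\Big(\int\langle\widetilde V,d\omega_i\rangle-\frac12\int\|\widetilde V\|^2\Big),
\]
with integrals over cell $i$. By (\ref{ibp}) the exponent is $O(R^{-\alpha/16})$ on $\mathcal G$. The restrictions that $\mathcal G$ puts on $\omega$ concern each $\omega_i$ separately. Hence, under $\Prob(\cdot\,|\,\mathcal G)$, the pair $(\Theta,\omega)$ is as in Lemma \ref{replace} with $\eta=O(R^{-\alpha/16})$. Here $\pi$ is the law of the sheet conditioned on $\|\cdot\|_\infty\le R^{\alpha/16}$.

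\emph{Step 3: replacement.} The vector $N$ is centered, and its covariance tends to $\Sigma$ by (\ref{var}). Its coordinates lie in a sum of Wiener chaoses of bounded order, so their fourth moments are bounded by hypercontractivity (Janson, 1997, Chapter 5). Therefore the mean $\mu_{\mathcal G}$ and covariance $\Sigma_{\mathcal G}$ of $N$ given $\mathcal G$ tend to $0$ and $\Sigma$. Put
\[
N'=\mu_{\mathcal G}+\Sigma_{\mathcal G}^{1/2}\Sigma^{-1/2}Z .
\]
The vector $\Sigma_{\mathcal G}^{-1/2}(N'-\mu_{\mathcal G})=\Sigma^{-1/2}Z$ has a bound independent of $m$. For large $m$, Lemma \ref{replace} thus gives $\omega'$ such that $(\omega',N')$ matches the conditional law of $(\omega,N)$ given $\mathcal G$.

Use this triple $(\omega',N',X')$ with probability $\Prob(\mathcal G)$. With probability $\Prob(\mathcal G^c)$, draw $(\omega',N')$ from the law of $(\omega,N)$ given $\mathcal G^c$, and draw $X'$ independently. The mixture matches $(\omega,N)$, and $X'$ has the required law. In the first case $N'-Z\to0$ uniformly. Since $\Prob(\mathcal G^c)\to0$, the last assertion holds for large $m$.
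\end{proof}

\section{Proof of the main theorem}\label{s6}

We first prove (i). Increase $m_j$, if necessary, so that
\begin{equation}\label{slow}
\big|\mathcal L(2^m)/\mathcal L(2^mt)-1\big|\le1/j\qquad\text{for }m\ge m_j,\ 1\le t\le2^j .
\end{equation}
Choose a non-decreasing sequence $j(m)$, $m\ge m_1$, that takes each value $j\ge1$ on a finite run of at least $5j$ consecutive integers and satisfies $m\ge m_{j(m)}$. Put $\ell_m=4^{j(m)}2^m$ and $\theta_m=j(m)^{-1/2}$.

\subsection{Construction of the field}

Independently for each $m\ge m_1$, and independently of the white noises, take a Poisson process on $\R^d$ of intensity $\theta_m\ell_m^{-d}$. Delete every point that has another point within distance $\sqrt d\,\ell_m$. Center at each remaining point a cube of side $\ell_m$ with an independent, Haar-distributed frame. These are the cubes of \emph{generation} $m$, and they are disjoint. A given point is covered by one of them with probability between $c\theta_m$ and $\theta_m$, where $c=c(d)>0$. We call the collection of all cubes the \emph{geometry}.

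The \emph{box} of a cube $Q$ of generation $m$ is $[2^m,2^{m+j(m)})\times Q$. Let $A(Q)$ be the union of those sets $[2^i,2^{i+1})\times(\text{cell of }Q)$ that lie in $[2^m,2^{m+j(m)})\times Q^\circ$ and meet no box of a later generation. The sets $A(Q)$ are pairwise disjoint. In the frame of $Q$, the set $A(Q)$ has finitely many possible values for each $m$.

Given the geometry, (\ref{rep}) and (\ref{YQ}) with $A=A(Q)$ decompose $Y$ into independent centered terms,
\[
Y=Y_*+\sum_QY_Q ,
\]
where $Y_*$ collects the unused parts of the noises. Independently for each cube, draw a triple $(\omega'_Q,N'_Q,X'_Q)$ from Proposition \ref{cube}, with $j=j(m)$ and $A=A(Q)$. Define $Y'_Q$ by the first expression in (\ref{YQ}), with $\omega'_Q$ in place of $\omega$. Set
\[
Y'=Y_*+\sum_QY'_Q,\qquad \xi=\tfrac12\|Y'\|^2 .
\]
Given the geometry, (M1) shows that $(Y'_Q(x),Y'_Q(y))$ has the law of $(Y_Q(x),Y_Q(y))$. By independence the series converges at each point, almost surely and in mean square, and
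\begin{equation}\label{pairs}
(Y'(x),Y'(y))\overset d=(Y(x),Y(y))\quad\text{conditionally on the geometry}.
\end{equation}
Hence $\xi$ has the bivariate distributions of $\chi$. In particular it is mean-square continuous, and we take a measurable version.

The triples can be generated from independent uniform marks on the Poisson points. Then $\xi$ is a function of independent white noises and independently marked Poisson processes, and this function commutes with isometries. So the law of $\xi$ is invariant under isometries. Translations act on white noises and marked Poisson processes in a mixing way, and a factor of a mixing action is mixing. Thus $\xi$ is a mixing Gamma-correlated field.

\subsection{One cube governs each scale}

Fix $b\ge1$. Let $\Omega_T$ be the event that $\Pi(T,b)\subset A(Q)$ for some cube $Q$. We show that
\begin{equation}\label{geo}
\Prob(\Omega_T)\to1\qquad\text{as }T\to\infty .
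\end{equation}
Put $n=\lfloor\log_2T\rfloor$ and $j=j(n)$. Call generation $m$ \emph{central} if $[2^m,2^{m+j(m)})$ contains $[T/(4b),4bT]$, and \emph{marginal} if it meets this interval without containing it. All such generations lie in $[n-j-C_b,n+C_b]$, so $|j(m)-j|\le1$ when $T$ is large. At least $j-C_b$ generations are central, and at most $C_b$ are marginal. For each of them,
\[
\Delta_m:=2^{m+j(m)}+2bT\le(1+8b^2)2^{-j(m)}\ell_m .
\]
The following three events have probabilities tending to zero.
\begin{itemize}
\item The origin is within $\Delta_m$ of the boundary of a cube of some central or marginal generation $m$. The probability is at most $C_b\,j2^{-j}$.
\item The origin is covered by a cube of a marginal generation. The probability is at most $C_b\,j^{-1/2}$.
\item The origin is covered by no cube of a central generation. The probability is at most $(1-c(j+1)^{-1/2})^{j-C_b}$.
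\end{itemize}
Suppose that none of them occurs, and let $Q$ be the cube of the latest central generation that covers the origin. Then $Q^\circ\supset\{\|y\|\le2bT\}$. Consider
\[
\Pi^+=[T/(4b),4bT]\times\{\|y\|\le2bT\}.
\]
A later box meeting $\Pi^+$ would belong to a central or marginal generation. Its cube would cover the origin, because its boundary is far from the origin, and this is impossible. For large $T$, every set $[2^i,2^{i+1})\times(\text{cell of }Q)$ that meets $\Pi(T,b)$ lies in $\Pi^+$, and hence in $A(Q)$. This proves (\ref{geo}).

\subsection{Identification of the limit}

Fix a test function $\phi$ supported in $\{\|x\|\le a\}$, and take $b\ge a+\sqrt d$. Constants below depend on $\phi$ but not on $b$, $T$ or the geometry. Condition on a geometry in $\Omega_T$. Let $Q$ be the cube with $\Pi(T,b)\subset A(Q)$, let $m$ be its generation, and put $R=2^m$ and $t=T/R$. Then $b\le t\le2^{j(m)}$, and $m\to\infty$ as $T\to\infty$.

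Let $\phi^Q$ be obtained by averaging $\phi$ over the cubes $T^{-1}\cdot(\text{block of }Q)$. These have side at most $1/b$. By continuity of translations in $L^2$,
\[
\|\phi^Q-\phi\|_2\le\epsilon(b),
\]
where $\epsilon(b)\to0$ as $b\to\infty$ and $\epsilon(b)$ does not depend on the position of the grid. By (\ref{scale}),
\[
S^\xi_T(\phi^Q)=S^\xi_R(\psi),\qquad \psi=D_t\widetilde\phi,\qquad\widetilde\phi_k=[\mathcal L(R)/\mathcal L(T)]^{k/2}\phi_k^Q ,
\]
and likewise for $\chi$. The function $\psi$ is a combination of the functions $\phi^a$ attached to $Q$. By (\ref{slow}), $\|\psi\|_\infty\le C$ and $\|\widetilde\phi-\phi\|_2\le\epsilon(b)+C/j(m)$.

The key identity is
\begin{equation}\label{key}
\E|S_R^\xi(\psi)-N'_Q(\psi)|^2=\E|S_R^\chi(\psi)-N(\psi)|^2 .
\end{equation}
To prove it, expand the squares. The squared terms agree by (\ref{pairs}) and (M2). For the cross terms, note that $Y'(x)-Y'_Q(x)$ is independent of $(\omega'_Q,N'_Q)$ and has the law of $Y(x)-Y_Q(x)$, which is independent of $(\omega,N)$. Integrating out these differences gives a cluster $C$ and one square-integrable function $f$ such that
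\[
\E[e_k(\xi(x))N'_Q]=\E[f((\omega'_Q)_C)N'_Q],\qquad \E[e_k(\chi(x))N]=\E[f(\omega_C)N].
\]
These are equal by (M3), and (\ref{key}) follows.

Now use (\ref{err}), the inclusion $\Pi(T,b)\subset A(Q)$, and (\ref{var}), which holds conditionally by (\ref{pairs}). We obtain
\[
\E|S_T^\xi(\phi)-N'_Q(\psi)|^2\le C\,\mathcal R_{\Pi(T,b)}(S_T^\chi(\phi))+C\epsilon^2(b).
\]
By Proposition \ref{cube}, $|N'_Q(\psi)-X'_Q(\psi)|\le C/j(m)$ outside an event of probability at most $1/j(m)$. By admissibility,
\[
X'_Q(\psi)\overset d=X(\psi)\overset d=X(\widetilde\phi),\qquad \E|X(\widetilde\phi)-X(\phi)|^2\le C\|\widetilde\phi-\phi\|_2^2 .
\]
Combine these estimates, average over the geometry, and use (\ref{geo}). This gives
\[
\limsup_{T\to\infty}\big|\E e^{iS_T^\xi(\phi)}-\E e^{iX(\phi)}\big|\le C\limsup_{T\to\infty}\mathcal R^{1/2}_{\Pi(T,b)}(S_T^\chi(\phi))+C\epsilon(b).
\]
The right side tends to zero as $b\to\infty$, by Lemma \ref{loc}. Since $\phi$ is arbitrary, (i) is proved.

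For (ii), apply Proposition \ref{cube} with the first field when $j$ is even and with the second when $j$ is odd. Let $T_j=2^n$, where $n$ is the last integer with $j(n)=j$. For $T=T_j$ the cube $Q$ has generation $m\in[n-j,n]$, so $j(m)=j$. The preceding argument gives the first limit along even $j$ and the second along odd $j$. \qed

\section{Examples and infinite divisibility}\label{s7}

Throughout this section $2\beta\in\mathbb N$ and $F$ has rank $k\in\mathcal K$. Let $X^G$ be the centered Gaussian field with variance $\mathcal E$, and let $\zeta$ be independent of it with $\E\zeta^2\le1$. Then $\zeta X^G$ is admissible. So for a suitable mixing field with the bivariate distributions of $\chi$,
\[
S_T^F\overset{d}{\longrightarrow}C_k\,\zeta\,\mathcal N,
\]
where $\mathcal N$ is standard normal and independent of $\zeta$. The choice $\zeta=1$ gives a central limit theorem with the non-central normalization. The choice $\zeta=0$ gives convergence to zero in probability, although $\mathrm{Var}\,S_T^F\to C_k^2$. The limit can also have no moment of order greater than two. Theorem \ref{main}(ii), applied to $0$ and $X^G$, gives one field for which $S_T^F$ has no limit for any $\mathcal D$ and any $F$ with rank in $\mathcal K$. Thus the existence assumption in the reduction theorem of LRT cannot be removed.

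If $\zeta$ takes the values $0$ and $1$ with equal probabilities, the limit has characteristic function $(1+e^{-C_k^2z^2/2})/2$. This entire function has complex zeros, so the law is not infinitely divisible (Lukacs, 1970, Section 8.4). The infinite divisibility that LRT prove at rank one for $\chi$ therefore does not extend to Gamma-correlated fields.

The ranks can be prescribed separately. For example, the sum of the rank-one component of $X^\chi$ and the higher components of an independent $X^G$ is admissible. Hence a field can have the Rosenblatt-type limit of LRT at rank one and Gaussian limits at all other ranks in $\mathcal K$.

In dimension one the classification takes a familiar form.

\begin{corollary}
Let $d=1$, $\mathcal D=[0,1]$ and $H=1-k\delta/2$. The possible limits of $S_T^F/C_k$ are exactly the laws of $Z(1)$, where $\{Z(t),\,t\in\R\}$ is an $H$-self-similar process with stationary increments and $\E Z(1)^2\le1$.
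\end{corollary}

\begin{proof}
Write $a=a_{1,k}([0,1])$. If $X$ is admissible, apply its $k$th component to $1_{[0,t]}/a$ for $t\ge0$ and to $-1_{[t,0]}/a$ for $t<0$. This defines a process $Z$ as stated.

Conversely, such a process is centered, since $H\ne1$, and its covariance is $\E Z(1)^2$ times that of fractional Brownian motion. So $\int f\,dZ$ extends from step functions to bounded Borel functions of compact support, with variance at most $a^{-2}\iint f(x)f(y)|x-y|^{-k\delta}dx\,dy$. With an independent fair sign $\varepsilon$, the field $X(\phi)=a\int\phi_k(\varepsilon x)\,dZ(x)$ is admissible, and $X(\phi^{\mathcal D,k})\overset d=Z(1)$. Corollary \ref{class} completes the proof.
\end{proof}

Our construction uses the Gaussian representation of $\chi$, and so does not reach the shapes with $2\beta\notin\mathbb N$. For these we have proved only the necessary conditions of Theorem \ref{nec}.

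{\small
\section*{References}
\begin{itemize}
\item[] Anh, V., Leonenko, N., Olenko, A., Vaskovych, V., 2019. On rate of convergence in non-central limit theorems. \emph{Bernoulli} \textbf{25}, 2920--2948.
\item[] Arcones, M.A., 1994. Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors. \emph{Ann. Probab.} \textbf{22}, 2242--2274.
\item[] Avanzi, B., Boglioni Beaulieu, G., Lafaye de Micheaux, P., Ouimet, F., Wong, B., 2020. A counterexample to the central limit theorem for pairwise independent random variables having a common arbitrary margin. arXiv:2003.01350.
\item[] Berman, S.M., 1984. Sojourns of vector Gaussian processes inside and outside spheres. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{66}, 529--542.
\item[] Bingham, N.H., Goldie, C.M., Teugels, J.L., 1987. \emph{Regular Variation}. Cambridge University Press.
\item[] Bradley, R.C., Pruss, A.R., 2009. A strictly stationary, $N$-tuplewise independent counterexample to the central limit theorem. \emph{Stochastic Process. Appl.} \textbf{119}, 3300--3318.
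\item[] Brydges, D.C., Guadagni, G., Mitter, P.K., 2004. Finite range decomposition of Gaussian processes. \emph{J. Stat. Phys.} \textbf{115}, 415--449.
\item[] Dobrushin, R.L., 1996. Estimates of semi-invariants for the Ising model at low temperatures. \emph{Amer. Math. Soc. Transl. Ser. 2} \textbf{177}, 59--81.
\item[] Dobrushin, R.L., Major, P., 1979. Non-central limit theorems for non-linear functionals of Gaussian fields. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{50}, 27--52.
\item[] D\"uker, M.-C., Ruiz-Medina, M.D., Zoubouloglou, P., 2026. A Dobrushin--Major--Taqqu theorem for Hilbert space-valued random variables. arXiv:2611.06011.
\item[] Gajek, L., Mielniczuk, J., 1999. Long- and short-range dependent sequences under exponential subordination. \emph{Statist. Probab. Lett.} \textbf{43}, 113--121.
\item[] Janson, S., 1988. Some pairwise independent sequences for which the central limit theorem fails. \emph{Stochastics} \textbf{23}, 439--448.
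\item[] Janson, S., 1997. \emph{Gaussian Hilbert Spaces}. Cambridge University Press.
\item[] Kuna, T., Lebowitz, J.L., Speer, E.R., 2007. Realizability of point processes. \emph{J. Stat. Phys.} \textbf{129}, 417--439.
\item[] Lamperti, J., 1962. Semi-stable stochastic processes. \emph{Trans. Amer. Math. Soc.} \textbf{104}, 62--78.
\item[] Lancaster, H.O., 1958. The structure of bivariate distributions. \emph{Ann. Math. Statist.} \textbf{29}, 719--736.
\item[] Leonenko, N.N., Ruiz-Medina, M.D., Taqqu, M.S., 2017. Non-central limit theorems for random fields subordinated to gamma-correlated random fields. \emph{Bernoulli} \textbf{23}, 3469--3507. arXiv:1504.00813.
\item[] Lukacs, E., 1970. \emph{Characteristic Functions}, second edition. Griffin, London.
\item[] Mielniczuk, J., 2000. Some properties of random stationary sequences with bivariate densities having diagonal expansions and nonparametric estimators based on them. \emph{J. Nonparametr. Statist.} \textbf{12}, 223--243.
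\item[] Sarmanov, O.V., 1963. Investigation of stationary Markov processes by the method of eigenfunction expansion. \emph{Selected Transl. Math. Statist. Probab.} \textbf{4}, 245--269.
\item[] Scott, A.D., Sokal, A.D., 2005. The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma. \emph{J. Stat. Phys.} \textbf{118}, 1151--1261.
\item[] Shearer, J.B., 1985. On a problem of Spencer. \emph{Combinatorica} \textbf{5}, 241--245.
\item[] Taqqu, M.S., 1975. Weak convergence to fractional Brownian motion and to the Rosenblatt process. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{31}, 287--302.
\item[] Taqqu, M.S., 1979. Convergence of integrated processes of arbitrary Hermite rank. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{50}, 53--83.
\item[] Weakley, L.M.N., 2012. A strictly stationary, $M$-tuplewise independent counterexample to the central limit theorem. arXiv:1210.4598.
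\end{itemize}
}

\end{document}
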